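# Correcting Burst Errors at the Sphere-Packing Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least redundancy of a code of length $n$ over $\mathrm{GF}(q)$ that corrects one burst of length $\tau$, with lists of size $\ell$, is shown to be $\tau+\log_q(n/\ell)$ up to an absolute additive constant whenever $n/\ell\ge q^{C_q\tau}$. Here $C_q$ depends only on $q$, and $C_2=8$. Already for $\ell=1$, such redundancy was previously guaranteed only at lengths that are doubly exponential in $\tau$.

## I. Introduction

Errors on communication links and storage media tend to arrive in clusters, and a basic question is how many check symbols are needed to correct one cluster. There are two classical lower bounds: the Reiger bound, which is the stronger one for short codes, and the sphere-packing bound, which is the stronger one for long codes. We show that the second bound is tight up to a few symbols as soon as the length is exponential in the burst length. This holds over every finite field and for every list size. The proof rests on a bilinear map, related to multiplication in a finite field, whose inversion reveals where a burst begins.

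We first fix the terminology. Let $F=\mathrm{GF}(q)$, and index coordinates from $0$. A word in $F^n$ is a *$\tau$-burst* if its support lies within $\tau$ consecutive positions. It is a *cyclic $\tau$-burst* if its support lies within $\tau$ positions that are consecutive modulo $n$. The *redundancy* of a code $\mathcal C\subseteq F^n$ is $r=n-\log_q|\mathcal C|$.

Following Roth and Vontobel [14], we say that $\mathcal C$ has an *$(\ell,\tau)$-burst list decoder* if every word of $F^n$ can be written in at most $\ell$ ways as a codeword plus a $\tau$-burst. The code *detects* $\tau$-bursts if no two distinct codewords differ by a $\tau$-burst. For a linear code, the first property means that at most $\ell$ bursts share a syndrome, and the second means that nonzero bursts have nonzero syndromes.

For $\ell=1$ and $n\ge2\tau$, the Reiger bound [13] is $r\ge2\tau$. In [14] it was extended to $r\ge(1+1/\ell)\tau$ for group codes of length $n\ge(\ell+1)\tau$ that detect $\tau$-bursts. It was also shown there that Reed–Solomon codes, whose length is less than $q$, attain this bound when it is rounded up to an integer. Once $n$ exceeds roughly $\ell q^{\tau/\ell}$, the sphere-packing bound
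$$r\ge\tau+\log_q(n/\ell)-O(1)$$
takes over.

Even for $q=2$ and $\ell=1$, the general constructions miss this last bound by about $\tau$. Fire codes [12] need $\log_2n+2\tau-O(\log\tau)$ check bits, and the Gilbert–Varshamov argument of Campopiano [5] gives about $\log_2n+2\tau$. The recent codes of [16] have redundancy about $\log_qn+4\tau$. Burton's codes [4] do reach the bound, but only for *phased* bursts, which are confined to one of a fixed set of disjoint blocks.

The closest earlier result is due to Abdel-Ghaffar, McEliece, Odlyzko, and van Tilborg [2], with a nonbinary version in [1]. For each $\tau$ they obtained binary cyclic codes of length $2^m-1$ with the optimal redundancy $m+\tau-1$, for infinitely many $m$. Their proof uses Weil's estimate to meet a number of conditions that is exponential in $\tau$. The value of $m$ that it requires is therefore exponential in $\tau$, and the length is doubly exponential. For $\tau=2$, perfect binary and ternary codes are known [9], [10]. To our knowledge, when $\tau$ is proportional to $\log_2n$, no binary code with redundancy below $\log_2n+(2-o(1))\tau$ was known.

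In this work we close that gap. In particular, for all $\tau\ge2$ and $n\ge2^{8\tau}$ we construct a binary linear code that corrects every $\tau$-burst with
$$r\le\lceil\log_2n\rceil+\tau+3 .$$
Section II states the bounds in full and applies them to multidimensional bursts. Section III develops the bilinear map, and Section IV constructs and decodes the codes.

*Remark I.1:* A length exponential in $\tau$ is necessary for such a result. For $\ell=1$, the Reiger bound allows the displayed redundancy only if $\lceil\log_2n\rceil\ge\tau-3$. We do not determine the best constant in the exponent. When $\log_qn=o(\tau)$, the Gilbert–Varshamov argument matches the Reiger bound to first order. So, for $\ell=1$, the leading term of the redundancy remains open only when $(\log_qn)/\tau$ tends to a limit strictly between $0$ and $C_q$. ∎

*Remark I.2:* The binary codes are explicit, given a primitive polynomial of degree less than $r$. Each column of the parity-check matrix is computable in time polynomial in $r$. Decoding from the syndrome takes linear algebra in dimension $O(r)$ and one discrete logarithm in a field with fewer than $n$ nonzero elements. ∎

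## II. Redundancy of Long Codes

Throughout, $\tau\ge2$, and $\varepsilon_0,\ldots,\varepsilon_{\tau-1}$ are the unit vectors of $F^\tau$.

### A. Lower Bound

The following is a simplified form of the sphere-packing bound [14, Theorem II.1].

**Proposition II.1.** *If a code of length $n\ge2\tau$ over $F$, linear or not, has an $(\ell,\tau)$-burst list decoder, then*
$$r>\tau+\log_q(n/\ell)-2 .$$

*Proof:* Counting bursts by their first nonzero entry gives at least $(n-\tau+1)(q-1)q^{\tau-1}>nq^\tau/4$ of them. Each word is the sum of a codeword and a burst in at most $\ell$ ways. Hence $|\mathcal C|\,nq^\tau/4<\ell q^n$, and $\log_q4\le2$. ∎

### B. Matching Upper Bound

Our main result is the next theorem.

**Theorem II.2.** *For every prime power $q$ there is a constant $C_q$, with $C_2=8$, for which the following holds. For all $\ell\ge1$, $\tau\ge2$, and $n\ge\ell q^{C_q\tau}$, there is a linear code of length $n$ over $\mathrm{GF}(q)$ that detects $\tau$-bursts, has an $(\ell,\tau)$-burst list decoder, and has redundancy*
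$$r\le\tau+\lceil\log_q(n/\ell)\rceil+3 .$$

We derive it from a statement about cyclic bursts, which is proved in Section IV.

**Theorem II.3.** *For every prime power $q$ there is a constant $C_q$, with $C_2=8$, such that for all $\tau\ge2$ and $r\ge(C_q+1)\tau+3$ there is an $r\times n_0$ matrix $H$ over $F$ with the following properties.*

1. *$n_0>q^{r-\tau-3}$, and $n_0$ is a multiple of $\tau$ with $n_0\ge2\tau$.*
2. *The first $\tau$ entries of column $t$ form the vector $\varepsilon_{t\bmod\tau}$.*
3. *Distinct cyclic $\tau$-bursts in $F^{n_0}$ have distinct syndromes.*

*Proof of Theorem II.2:* Apply Theorem II.3 with $r=\tau+\lceil\log_q(n/\ell)\rceil+3$, so that $n\le\ell n_0$. Take the parity-check matrix whose column $t$, for $0\le t<n$, is column $t\bmod n_0$ of $H$.

Reducing indexes modulo $n_0$ turns a nonzero $\tau$-burst in $F^n$ into a nonzero cyclic $\tau$-burst with the same syndrome. That syndrome is nonzero and determines the cyclic burst. Since $n_0\ge2\tau$, a preimage of the cyclic burst is determined by the position given to one fixed nonzero entry. There are at most $\ell$ such positions. ∎

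*Remark II.1:* For alphabets of size $q=2^k$, the constant $8$ is retained if group codes are allowed. View a word as $kn$ bits, and use the binary code for bursts of length $k\tau$. For $n\ge\ell q^{8\tau}$ the redundancy is less than $\tau+\log_q(n/\ell)+4$ symbols. ∎

### C. Multidimensional Bursts

Etzion and Yaakobi [11] correct errors in arrays by using one component code for each dimension, with components based on [2]. The same approach, applied to our codes, works for arrays whose sides are only singly exponential in the volume of the burst.

**Corollary II.4.** *Let $\tau=b_1b_2\cdots b_m\ge2$, and let $n_i\ge q^{C_q\tau}$ for all $i$. There is a linear code of $n_1\times\cdots\times n_m$ arrays over $F$ that corrects any error confined to a $b_1\times\cdots\times b_m$ box, with redundancy less than*
$$\tau+\log_q(n_1\cdots n_m)+(m-1)\log_q\tau+4m .$$

*Proof:* For each $i$, map the position $(p_1,\ldots,p_m)$ to $t_i=p_i\tau/b_i+\kappa_i$. Here $\kappa_i\in\{0,\ldots,\tau/b_i-1\}$ is the index of $(p_j\bmod b_j)_{j\ne i}$ in a fixed enumeration. Summing the entries that have the same image gives a word of length $n_i\tau/b_i$.

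Require this word to have syndrome zero with respect to the first $n_i\tau/b_i$ columns of the matrix of Theorem II.3, taken with $\tau+\lceil\log_q(n_i\tau/b_i)\rceil+3$ rows. By property 2, the first $\tau$ checks are the sums over the residue classes modulo $(b_1,\ldots,b_m)$. They are the same for all $i$, which gives the stated redundancy.

A box contains one position of each residue class, and it is mapped injectively onto $\tau$ consecutive values of $t_i$. Therefore the $i$th syndrome determines the value and the coordinate $p_i$ of the error in each class. ∎

## III. A Bilinear Map That Finds the Start of a Burst

This section prepares the algebraic tool for Section IV.

The *fold* of a word $(e_t)$ is the vector $u\in F^\tau$ given by $u_k=\sum_{t\equiv k\ (\mathrm{mod}\ \tau)}e_t$. The fold of a burst lists its nonzero entries, but it does not say which of them comes first. A Fire code spends about $\tau$ further checks on this question. We will answer it with checks that also carry the location of the burst.

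In this section, indexes of vectors in $F^\tau$ are taken modulo $\tau$. For $u\ne0$ and $k\in\operatorname{supp}u$, let $\nu(k)$ be the element of $\operatorname{supp}u$ that follows $k$ in cyclic order. If $k$ is the only element, then $\nu(k)=k$. Put $s=\lceil\log_q\tau\rceil$, and fix distinct vectors $\xi_0,\ldots,\xi_{\tau-1}\in F^s$.

**Theorem III.1.** *There are an integer $N$ with $2\tau\le N\le\gamma_q\tau$, an $F$-bilinear map $R:F^\tau\times F^N\to F^N$, and linear maps $G:F^\tau\to F^N$ and $\lambda:F^N\to F^s$, such that the following hold for every nonzero $u\in F^\tau$.*

*(i) The linear map $R_u=R(u,\cdot)$ is invertible.*

*(ii) For every $k\in\operatorname{supp}u$,*
$$\lambda\bigl(R_u^{-1}G(u_k\varepsilon_k)\bigr)=\xi_{\nu(k)}-\xi_k .$$

*Here $\gamma_q$ depends only on $q$, and $N=2\tau$ when $q=2$.*

The theorem will follow from Lemmas III.2–III.5. We write $*$ for the coordinatewise product in $F^\tau$ and $u^{*i}$ for the coordinatewise power, with $u^{*0}=\mathbf 1$, the all-one vector. Let $S$ be the cyclic shift, $(Sy)_k=y_{k-1}$. Define a linear map $A_u$ on $F^\tau$ by
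$$A_uy=y-Sy+u^{*(q-1)}*Sy .$$
Thus $(A_uy)_k=y_k$ if $u_k\ne0$, and $(A_uy)_k=y_k-y_{k-1}$ if $u_k=0$.

**Lemma III.2.** *If $u\ne0$, then $A_u$ is invertible. For $k\in\operatorname{supp}u$, the vector $A_u^{-1}\varepsilon_k$ is the indicator of the cyclic interval $\{k,k+1,\ldots,\nu(k)-1\}$, which is the whole cycle if $\nu(k)=k$.*

*Proof:* Suppose that $A_uy=v$, where $v$ vanishes outside $\operatorname{supp}u$. Then $y_i=v_i$ for $i\in\operatorname{supp}u$, and $y_i=y_{i-1}$ for all other $i$. So $y$ is constant, and equal to $v_i$, on each interval $\{i,\ldots,\nu(i)-1\}$ with $i\in\operatorname{supp}u$. Take $v=0$ for the first claim and $v=\varepsilon_k$ for the second. ∎

The map $A_u$ is not linear in $u$, so it cannot be placed directly in a parity-check matrix. We will instead make it appear in the course of inverting $R_u$. Specifically, we seek $R$, $G$, and a linear map $Y:F^N\to F^\tau$ such that, for $u\ne0$, the map $R_u$ is invertible and
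$$A_uYR_u^{-1}G(u_k\varepsilon_k)=\varepsilon_k\qquad\text{for all }k\in\operatorname{supp}u. \tag{1}$$

**Lemma III.3.** *For $q=2$, such maps exist with $N=2\tau$.*

*Proof:* Identify $F^\tau$ with the field $K=\mathrm{GF}(2^\tau)$ by a choice of basis, and identify $F^N$ with $K^2$. Juxtaposition denotes the product in $K$. Define
$$R\bigl(u,(y,w)\bigr)=\bigl(\,uw+u*Sy,\ \ u^2w+u(y+Sy)\,\bigr),$$
$$G(v)=(v,0),\qquad Y(y,w)=y .$$
Squaring is additive in $K$, so $R$ is bilinear over $\mathrm{GF}(2)$.

If $u\ne0$ and $R_u(y,w)=(z,z')$, then
$$z+z'/u=u*Sy+y+Sy=A_uy .$$
By Lemma III.2, the pair $(z,z')$ determines $y$, and then $z$ determines $w$. Hence $R_u$ is invertible. Taking $(z,z')=(\varepsilon_k,0)$ gives (1). ∎

For general $q$ we use a *reverse multiplication-friendly embedding*. These embeddings were introduced in [3], [6] and extended to products of more than two factors in [8]. A proof of the version that we need is included in the Appendix.

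**Lemma III.4.** *There are a field $\Phi=\mathrm{GF}(q^D)$ with $\tau\le D=O_q(\tau)$, an injective linear map $\iota:F^\tau\to\Phi$, and a linear map $\rho:\Phi\to F^\tau$, such that*
$$\rho\bigl(\iota(v_1)\iota(v_2)\cdots\iota(v_q)\bigr)=v_1*v_2*\cdots*v_q$$
*for all $v_1,\ldots,v_q\in F^\tau$.*

**Lemma III.5.** *For every $q$, maps $R$, $G$, and $Y$ as above exist with $N=3D$.*

*Proof:* Identify $F^N$ with $\Phi^3$. Let $\pi:\Phi\to F^\tau$ be a linear left inverse of $\iota$, and write $\bar u=\iota(u)$. Define $R(u,(y,w,v))=(z_1,z_2,z_3)$ by
$$
\begin{aligned}
z_1&=\bar u\,v,\\
z_2&=\bar u\,w-\bar u^{\,q}\bigl(\iota(S\pi y)-v\bigr),\\
z_3&=\bar u\bigl(y-\iota(S\pi y)+\iota(\rho(w))\bigr).
\end{aligned}
$$
This map is $F$-bilinear, because $u\mapsto\bar u^{\,q}$ is $F$-linear. Put
$$G(g)=\bigl(\iota(g)\iota(\mathbf 1),0,0\bigr),\qquad Y(y,w,v)=\pi y .$$

Let $u\ne0$, and suppose that $R_u(y,w,v)=G(g)$. The first two equations give
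$$w=\bar u^{\,q-1}\iota(S\pi y)-\bar u^{\,q-2}\iota(g)\iota(\mathbf 1).$$
Each of the two terms is a product of $q$ images of $\iota$, so
$$\rho(w)=u^{*(q-1)}*S\pi y-u^{*(q-2)}*g .$$
Divide the third equation by $\bar u$ and apply $\pi$. This gives $\pi y-S\pi y+\rho(w)=0$, that is,
$$A_u(\pi y)=u^{*(q-2)}*g. \tag{2}$$

If $g=0$, then $v=0$ by the first equation and $\pi y=0$ by (2). It follows that $w=0$, and the third equation then gives $y=0$. Thus $R_u$ is invertible. If $g=u_k\varepsilon_k$ with $u_k\ne0$, the right-hand side of (2) is $u_k^{q-1}\varepsilon_k=\varepsilon_k$, which proves (1). ∎

*Proof of Theorem III.1:* Take $R$, $G$, and $Y$ from Lemma III.3 if $q=2$, and from Lemma III.5 otherwise. Define
$$\lambda(x)=\sum_{i=0}^{\tau-1}(Yx)_i\,(\xi_{i+1}-\xi_i).$$
For $x=R_u^{-1}G(u_k\varepsilon_k)$, equation (1) and Lemma III.2 show that $Yx$ is the indicator of $\{k,\ldots,\nu(k)-1\}$. The sum therefore telescopes to $\xi_{\nu(k)}-\xi_k$. ∎

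The theorem will be used in the following form. For $j\in\operatorname{supp}u$, let $u_{<j}=\sum_{0\le k<j}u_k\varepsilon_k$, and let $j_0$ be the least element of $\operatorname{supp}u$ in $\{0,\ldots,\tau-1\}$. Summing (ii) over the whole support gives $0$. Summing it over the elements less than $j$ gives $\xi_j-\xi_{j_0}$. Hence, for every $x\in\ker\lambda$ and $a\in F$,
$$\lambda R_u^{-1}\bigl(R(u,x)+aG(u)+G(u_{<j})\bigr)=\xi_j-\xi_{j_0}. \tag{3}$$
A decoder that knows $u$ can therefore find $j$ without knowing $x$ or $a$.

*Example III.1:* Let $q=2$, $\tau=6$, and $u=(0\,1\,0\,1\,1\,0)$. A burst with this fold starts at a position congruent to $j=1$, $3$, or $4$ modulo $6$. The respective values of $YR_u^{-1}G(u_{<j})$ are
$$(0\,0\,0\,0\,0\,0),\qquad(0\,1\,1\,0\,0\,0),\qquad(0\,1\,1\,1\,0\,0).$$
In each case the ones fill the positions from $j_0=1$ to $j-1$. ∎

*Remark III.1:* The matrix of $A_u$ encodes a small branching program, in the manner of Valiant's determinant construction [17]. Such a program needs constant entries, which a matrix linear in $u$ does not have. In Lemma III.3 they are supplied by the identities $u/u=1$ and $u^2/u=u$. ∎

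## IV. Construction and Decoding of the Codes

We now prove Theorem II.3. As in [4], [11], [12], the checks are split into a part that gives the fold and a part that locates the burst.

The positions are divided into long *segments*. Each segment has an *address*, which enters the syndrome through the map $R$. Inside a segment, (3) tells the decoder which entry of the burst comes first. This fails where the address changes from one segment to the next. Bursts at those places will raise a flag and will be decoded by a different rule.

### A. The Parity-Check Matrix

Let $N$, $R$, $G$, and $\lambda$ be as in Theorem III.1, and put
$$M=N+2\tau-s-2,\qquad d=\lceil\log_q((q-1)M)\rceil,\qquad f=r-N-3\tau .$$
Since $s\le\tau-1$, we have $M\ge5$. We assume that
$$f\ge3\tau+d+2. \tag{4}$$

*Addresses.* Identify $F^\tau$ with $K=\mathrm{GF}(q^\tau)$. Fix a linear functional $\mu:K\to F$ and an element $\theta\in K$ with $\mu(\theta)=1$. Let $W=F^N\times K\times K$, and define a bilinear map $F^\tau\times W\to W$ by
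$$u\circ(x,\beta,\beta')=\bigl(R(u,x),\,u\beta,\,u\beta'\bigr).$$
For $u\ne0$, the map $\sigma\mapsto u\circ\sigma$ is invertible.

Let $\Sigma$ be an $M$-dimensional subspace of $\ker\lambda\times\ker\mu\times\ker\mu$. List its elements as $\sigma_c$, for $c$ modulo $q^M$, in a cyclic Gray code order. That is, cyclically consecutive elements differ in one coordinate with respect to a fixed basis. For instance, label $F$ by the integers modulo $q$, let $c_0,\ldots,c_{M-1}$ be the base-$q$ digits of $c$, set $c_M=0$, and give $\sigma_c$ the coordinates $c_i-c_{i+1}\bmod q$.

The differences $\delta_c=\sigma_{c+1}-\sigma_c$ take at most $(q-1)M\le q^d$ values. Assign to these values $\delta$ distinct polynomials $Q_\delta\in F[X]$ of degree less than $d$. We denote by $\delta_c'$ the last of the three components of $\delta_c\in W$.

*Positions.* Let $\alpha$ be a primitive element of $E=\mathrm{GF}(q^f)$. Put $L=q^f-1$ and $n_0=\tau Lq^M$. Write each position as
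$$t=(cL+a)\tau+k,\qquad0\le c<q^M,\quad0\le a<L,\quad0\le k<\tau .$$
The positions with a given $c$ form *segment* $c$, and those with a given pair $(c,a)$ form *round* $(c,a)$. The last round of a segment, with $a=L-1$, is called a *link*.

*Columns.* Define offsets $\omega_{c,a}\in W$ by
$$
\omega_{c,a}=
\begin{cases}
(0,\,0,\,\theta)&\text{if }a=0,\\
(0,\,\theta,\,0)&\text{if }a=L-2,\\
(0,\,\theta,\,\theta+\delta_c')&\text{if }a=L-1,\\
0&\text{otherwise.}
\end{cases}
$$
Column $t$ of $H$ is $(\varepsilon_k,w_t,p_t)\in F^\tau\times W\times E\cong F^r$, where
$$w_t=\varepsilon_k\circ(\sigma_c+\omega_{c,a})+\bigl(aG(\varepsilon_k),0,0\bigr),$$
$$
p_t=\alpha^{2k+a+3}+
\begin{cases}
\alpha^{2\tau+3+k}\,Q_{\delta_c}(\alpha)&\text{if }a=L-1,\\
0&\text{otherwise.}
\end{cases}
$$
In the expression $aG(\varepsilon_k)$, the integer $a$ is reduced modulo the characteristic of $F$.

### B. Decoding

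Let $e$ be a nonzero cyclic $\tau$-burst. Write its syndrome as $(u,z_W,z_E)$, with $z_W=(z_0,z_1,z_2)$. The vector $u$ is the fold of $e$. Each residue class modulo $\tau$ contains at most one nonzero entry of $e$. Hence $u\ne0$, and every $k\in\operatorname{supp}u$ corresponds to exactly one error, whose value is $u_k$. It remains to find the round of each error.

Let $j$ be the residue modulo $\tau$ of the position at which $e$ starts. The errors with $k\ge j$ lie in one round, and those with $k<j$, if there are any, lie in the cyclically next round. In particular, $e$ meets at most two rounds, and these are consecutive.

Call the syndrome *flagged* if $\mu(z_1/u)\ne0$ or $\mu(z_2/u)\ne0$.

**Lemma IV.1.** *If $e$ meets a link, then its syndrome is flagged. If the syndrome is flagged, then $e$ meets a round with $a\in\{L-2,L-1,0\}$.*

*Proof:* Write $\sigma_c=(x_c,\beta_c,\beta_c')$. Suppose that $e$ meets the link $(c,L-1)$. There are two possibilities.

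- The burst lies within rounds $(c,L-2)$ and $(c,L-1)$. In both rounds, the second component of the address plus the offset is $\beta_c+\theta$. So $\mu(z_1/u)=\mu(\beta_c+\theta)=1$.
- The burst lies within rounds $(c,L-1)$ and $(c+1,0)$. In both rounds, the third component is $\beta_{c+1}'+\theta$, because $\beta_c'+\delta_c'=\beta_{c+1}'$. So $\mu(z_2/u)=1$.

Now suppose that $e$ meets no round with $a\in\{L-2,L-1,0\}$. Then it lies in a single segment $c$, in rounds whose offset is zero. Hence $z_1/u=\beta_c$ and $z_2/u=\beta_c'$, and both belong to $\ker\mu$. ∎

**Lemma IV.2.** *A syndrome that is not flagged determines $e$.*

*Proof:* By Lemma IV.1, the burst meets no link, so it lies in a single segment $c$. Let $(c,a)$ be the round in which it starts. The errors with $k<j$ are in round $(c,a+1)$, and the first component of every offset is zero. Therefore
$$z_0=R(u,x_c)+aG(u)+G(u_{<j}).$$
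By (3), we have $\lambda R_u^{-1}z_0=\xi_j-\xi_{j_0}$. The index $j_0$ is known from $u$, and the vectors $\xi_k$ are distinct, so $j$ is determined.

Next, $z_E=\alpha^{a+3}P(\alpha)$, where
$$P(X)=\sum_{k\ge j}u_kX^{2k}+\sum_{k<j}u_kX^{2k+1}.$$
This polynomial is now known. It is nonzero and has degree less than $2\tau\le f$, so $P(\alpha)\ne0$. Since $\alpha$ has order $L$, we obtain $a$.

Outside the links, the offsets do not depend on $c$. Thus $z_W$ equals $u\circ\sigma_c$ plus a known vector. This determines $\sigma_c$, and hence $c$. ∎

**Lemma IV.3.** *A flagged syndrome determines $e$.*

*Proof:* By Lemma IV.1, there is a $c$ such that $e$ lies within the five rounds
$$(c,L-3),\quad(c,L-2),\quad(c,L-1),\quad(c+1,0),\quad(c+1,1).$$
Number these rounds $b=0,1,2,3,4$, so that $b\equiv a+3\pmod L$ and the link has number $2$. For $k\in\operatorname{supp}u$, let $b_k$ be the number of the round that contains the corresponding error. Since $\alpha^L=1$, we have $z_E=P(\alpha)$, where $P=P_1+X^{2\tau+3}P_2$ and
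$$P_1(X)=\sum_{k\in\operatorname{supp}u}u_kX^{2k+b_k},\qquad P_2(X)=Q_{\delta_c}(X)\sum_{k:\,b_k=2}u_kX^k .$$
Here $\deg P_1\le2\tau+2$. Also, $\deg P\le3\tau+d+1<f$ by (4). Therefore $z_E$ determines $P$, and hence both $P_1$ and $P_2$.

Any two of the numbers $b_k$ differ by at most $1$. The exponents $2k+b_k$ are therefore strictly increasing in $k$. Matching the exponents of $P_1$, in increasing order, with the elements of $\operatorname{supp}u$ gives every $b_k$. It remains to find $c$.

*Case 1: No $b_k$ equals $2$.* Then $e$ lies in one segment, and the numbers $b_k$ show whether it is segment $c$ or segment $c+1$. The offsets involved are known. So $z_W$ equals $u\circ\sigma$ plus a known vector, where $\sigma$ is the address of that segment. This determines $\sigma$.

*Case 2: Some $b_k$ equals $2$.* Then $\sum_{k:\,b_k=2}u_kX^k$ is a known nonzero polynomial. Dividing $P_2$ by it gives $Q_{\delta_c}$, and hence $\delta_c$. The offset of the link is now known, and $\sigma_{c+1}=\sigma_c+\delta_c$. So $z_W$ equals $u\circ\sigma_c$ plus a known vector, which determines $\sigma_c$. ∎

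*Proof of Theorem II.3:* We first verify (4), which is equivalent to $r\ge N+6\tau+d+2$.

For $q=2$ we have $N=2\tau$ and $M<4\tau$, so $d\le s+2\le\tau+1$. Hence $r\ge9\tau+3$ suffices, and we may take $C_2=8$. For general $q$ we have $d\le M\le N+2\tau$. Hence $r\ge2N+8\tau+2$ suffices, and we may take $C_q=2\gamma_q+7$.

Property 2 holds by construction. A nonzero cyclic $\tau$-burst has a nonzero fold, and by Lemmas IV.2 and IV.3 it is determined by its syndrome. This proves property 3.

Finally, $\tau\ge q^{s-1}+1$ and $q^f>\tau$, so $\tau(q^f-1)>q^{s+f-1}$. Since $M=r-\tau-f-s-2$, we conclude that
$$n_0=\tau(q^f-1)q^M>q^{r-\tau-3}.$$
Clearly $n_0$ is a multiple of $\tau$ and is at least $2\tau$, so property 1 holds. ∎

*Remark IV.1:* The count shows why the loss does not grow with $\tau$. Restricting the addresses to $\ker\lambda$ costs $\lceil\log_q\tau\rceil$ symbols, and all but at most one of them are repaid by the factor $\tau$ in $n_0$. The two flags cost one symbol each. ∎

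## Appendix: Proof of Lemma III.4

The argument is the evaluation construction of [6], [8]. Besides the Riemann–Roch theorem, we use two published facts.

- For every $q$ there is a constant $c_q>0$ such that, for every $g\ge0$, some curve of genus $g$ over $F$ has at least $c_qg$ rational points [7].
- A function field of genus $g$ over $F$ has a place of every degree $D\ge4g+3$ [15, Corollary 5.2.10].

Take $g=\lceil(\tau+1)/c_q\rceil$ and a curve of genus $g$ with distinct rational points $P_0,\ldots,P_{\tau-1},P_\infty$. Put $m=2g-1+\tau$ and $D=qm+1$. Then $\tau\le D=O_q(\tau)$ and $D\ge4g+3$. Let $\mathfrak p$ be a place of degree $D$, and let $\Phi$ be its residue field.

The divisor $mP_\infty-\sum_kP_k$ has degree $2g-1$. By the Riemann–Roch theorem, evaluation at $P_0,\ldots,P_{\tau-1}$ therefore maps $\mathcal L(mP_\infty)$ onto $F^\tau$. Choose a linear right inverse $v\mapsto h_v$, and define $\iota(v)=h_v(\mathfrak p)$.

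Since $D>qm$, evaluation at $\mathfrak p$ is injective on $\mathcal L(qmP_\infty)$. In particular, $\iota$ is injective. On the image of $\mathcal L(qmP_\infty)$ in $\Phi$, define
$$\rho\bigl(h(\mathfrak p)\bigr)=\bigl(h(P_0),\ldots,h(P_{\tau-1})\bigr),$$
and extend $\rho$ linearly to $\Phi$. The product $h_{v_1}\cdots h_{v_q}$ belongs to $\mathcal L(qmP_\infty)$. Its value at $\mathfrak p$ is $\iota(v_1)\cdots\iota(v_q)$, and its values at the points $P_k$ form the vector $v_1*\cdots*v_q$. ∎
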